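\documentclass[aps,prl,reprint,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\bra}[1]{\langle #1\vert}
\begin{document}
\title{Entanglement depth and partial separability of $N$-qubit $X$ states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The $N$-qubit $X$ states have exact entanglement criteria at the two ends of the multipartite hierarchy. We treat the levels in between, with all coherences allowed. For any family of bipartitions, we find the convex-roof concurrence of every $X$ state in closed form. This gives the entanglement depth whenever it exceeds $2N/3$, and below that point the moduli of the matrix elements no longer suffice. For a GHZ state under bit flips of probability $\epsilon<1/6$ and large $N$, the depth lies within 2 of $(1-2\epsilon)N$. We also give an algorithm for every level, and show under the exponential time hypotheses that it is essentially optimal. Testing $k$-separability takes time $k^{(1+o(1))N}$ for $1\ll k\ll N$, and testing full separability takes time $N^{\Theta(N)}$.
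\end{abstract}
\maketitle

The usefulness of a many-qubit state often depends on how many of its qubits are entangled together. This number limits spin squeezing \cite{SM} and the precision of interferometry \cite{metrology}, and is a benchmark for quantum hardware \cite{Lyu}. Families of mixed states for which it can be found exactly are therefore valuable, and few are known.

The question is posed in terms of partitions of the $N$ qubits. Given a family $\mathcal P$ of partitions, a state is $\mathcal P$-separable if it is a mixture of pure states, each a product over some member of $\mathcal P$. The partitions into $k$ parts define the $k$-separable states. Those whose parts have at most $d$ qubits define the $d$-producible states, and the entanglement depth $D$ is the least such $d$.

Vinjanampathy and Rau \cite{VR} introduced the $(2^{N+1}-1)$-parameter family of $N$-qubit $X$ states, described its algebra, and detected entanglement in examples by witnesses. They anticipated that the family would allow the kind of analytic treatment possible for two qubits \cite{YE}. This was confirmed for $k=2$ by G\"uhne and Seevinck \cite{GS} and by Hashemi Rafsanjani \textit{et al.} \cite{HHBE}, who found the genuine multipartite concurrence of every $X$ state. For $k=N$, Ha, Han and Kye \cite{HHK} gave a criterion that involves an optimization over witnesses. Between these ends there are necessary conditions \cite{SU,HGY}, a classification for three qubits \cite{HK}, and thresholds for GHZ states in white noise \cite{CJX}. Most recently, Lyu \cite{Lyu} determined the depth of $X$ states with a single coherence. That work leaves open the case of many coherences, which bit-flip noise already produces.

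Here we obtain three results for general $X$ states. (I) For every family of bipartitions, the concurrence is given by the formula in Eq.~(\ref{main}). This yields the depth whenever $D>2N/3$. (II) The value $2N/3$ is the exact limit of criteria that use only the moduli of the matrix elements. (III) Every level of the hierarchy can be tested by an algorithm whose running time is optimal, in a sense made precise below, under standard hypotheses of complexity theory.

We identify a string $x\in\mathbb F_2^N$ with a set of qubits, and write $\bar x=x+\mathbf 1$ for its complement. An $X$ state is
\begin{equation}
\rho=\sum_x\big(p_x\ket x\bra x+c_x\ket x\bra{\bar x}\big).
\end{equation}
It is a direct sum of $2\times2$ blocks $b=\{x,\bar x\}$, one for each SU(2) factor in \cite{VR}. The blocks form the group $B=\mathbb F_2^N/\{\mathbf 0,\mathbf 1\}$. Its non-zero elements, the points of PG($N-2$,2), are also the bipartitions or cuts $A|\bar A$. A block has weight $|b|=\min(|x|,N-|x|)$, and we set
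\begin{equation}
z_b=|c_x|,\qquad w_b=\sqrt{p_xp_{\bar x}},\qquad z_b\le w_b .
\end{equation}
For a set $I$ of blocks, $z(I)$ and $w(I)$ denote sums over $I$. Averaging any state over conjugation by even products of the Pauli operators $Z_i$ leaves just its diagonal and anti-diagonal. This map $\mathcal T$ is a mixture of local unitaries, so it preserves $\mathcal P$-separability.

For two qubits there are two blocks $b,b'$, and the concurrence is $2\max(0,z_b-w_{b'},z_{b'}-w_b)$ \cite{YE}. To generalize this, let $\mathcal F$ be any non-empty family of cuts. For a pure state put $C_A=\sqrt{2(1-\Tr\rho_A^2)}$ and $C_{\mathcal F}=\min_{A\in\mathcal F}C_A$. For a mixed state, $C_{\mathcal F}$ is the convex roof, the least average over pure-state decompositions. Form a graph on $B$ by joining $b$ to $b+A$ for every $A\in\mathcal F$. A set $I$ is independent if it contains no edge, and $\Gamma I$ is the set of its neighbors. Result (I) is that \textit{every $X$ state has}
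\begin{equation}\label{main}
C_{\mathcal F}(\rho)=2\max_{I}\big[z(I)-w(\Gamma I)\big],
\end{equation}
\textit{where $I$ runs over the independent sets, including the empty one. The state is $\mathcal F$-separable exactly when this vanishes. For any other state, the right side is a lower bound on $C_{\mathcal F}$.}

We first prove the lower bound, extending the approach of \cite{GS,Ma}. The function $e(I)=z(I)-w(\Gamma I)$ is convex in $\rho$, so it suffices to show that $2e(I)\le C_A$ for a pure state $\psi$ and each $A\in\mathcal F$. The map $b\mapsto b+A$ sends $I$ injectively into $\Gamma I$, and hence $e(I)\le\sum_{b\in I}(z_b-w_{b+A})$. Arrange the amplitudes in a matrix $\Psi=(\psi_{uv})$, with $u$ a string on $A$ and $v$ a string on $\bar A$. Pairing the rows as $\{u,\bar u\}$ and the columns as $\{v,\bar v\}$ divides $\Psi$ into $2\times2$ submatrices $M$. Each holds one pair of blocks $b,b+A$, and
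\begin{equation}
z_b-w_{b+A}=|\psi_{uv}\psi_{\bar u\bar v}|-|\psi_{\bar uv}\psi_{u\bar v}|\le|\det M| .
\end{equation}
Different $b\in I$ lie in different submatrices because $I$ is independent. The function $G(\sigma)=\sqrt{2[(\Tr\sigma)^2-\Tr\sigma^2]}$ is homogeneous, and concave on states, so it is superadditive on positive matrices. Also $C_A=G(\Psi\Psi^\dagger)=G(\Psi^\dagger\Psi)$. Splitting first the columns and then the rows gives $C_A\ge\sum_MG(MM^\dagger)=2\sum_M|\det M|\ge2e(I)$.

For the upper bound, put weights $y_E\ge0$ on the edges, and let $y(b)$ be the total weight at $b$. Consider the linear program
\begin{equation}\label{lp}
\min\sum_b\delta_b:\quad \delta_b\ge0,\quad z_b-\delta_b\le y(b)\le w_b .
\end{equation}
Its dual maximizes $\sum_b(\alpha_bz_b-\beta_bw_b)$ over $0\le\alpha_b\le1$ and $\beta_b\ge0$, where $\gamma=\alpha-\beta$ must obey $\gamma_b+\gamma_{b'}\le0$ on every edge. Since $z_b\le w_b$, lowering $\alpha_b$ and $\beta_b$ together does not decrease the objective. We may thus take them to be the positive and negative parts of $\gamma_b$. For $\tau\ge0$, the set $I_\tau=\{b:\gamma_b>\tau\}$ is independent and its neighbors have $\gamma_b<-\tau$. Therefore the dual objective is at most
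\begin{equation}\label{levels}
\int_0^1e(I_\tau)\,d\tau\le\max_Ie(I).
\end{equation}
This is a weighted form of Tutte's condition for fractional matchings \cite{Tutte}. By duality, an optimal solution of Eq.~(\ref{lp}) has $\sum_b\delta_b\le\max_Ie(I)$, and it has $\delta_b=\max(0,z_b-y(b))$.

This solution supplies a decomposition. Blocks with $w_b=0$ are diagonal and have $y(b)=\delta_b=0$. On any other block, define
\begin{equation}
\sigma_b(\zeta)=\begin{pmatrix}\nu_b&\zeta\\ \zeta^*&1/\nu_b\end{pmatrix},\qquad \nu_b=\sqrt{p_x/p_{\bar x}} .
\end{equation}
If $b'=b+A$ and $|\zeta|,|\zeta'|\le1$, then $\sigma_b(\zeta)+\sigma_{b'}(\zeta')$ is separable across $A$. By convexity it is enough to check $|\zeta|=|\zeta'|=1$. In that case the matrix is the image under $\mathcal T$ of the product vector
\begin{equation}
\big(\alpha\ket u+\alpha^{-1}\ket{\bar u}\big)\otimes\big(\beta\ket v+\beta^{-1}\ket{\bar v}\big),
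\end{equation}
since $\alpha\beta$ and $\alpha/\beta$ can be any two non-zero complex numbers. Write $c_x=z_b\omega_b$ with $|\omega_b|=1$, and choose $|\zeta_b|\le1$ so that $y(b)\zeta_b=\omega_b\min(y(b),z_b)$. Block $b$ of $\rho$ is then
\begin{equation}
y(b)\sigma_b(\zeta_b)+\delta_b\sigma_b(\omega_b)+[w_b-y(b)-\delta_b]\sigma_b(0).
\end{equation}
Summed over $b$, the first terms regroup by edges into an $\mathcal F$-separable matrix. The last terms are diagonal, and non-negative because $y(b)+\delta_b=\max(y(b),z_b)\le w_b$. Each middle term has rank one and contributes $2\delta_b$ to the average concurrence across any cut. Hence $C_{\mathcal F}\le2\sum_b\delta_b$, which completes the proof of (I). Note that Eq.~(\ref{lp}) evaluates the formula in time polynomial in the size of $\rho$.

As an example, take three qubits and the cuts $1|23$ and $2|13$. The graph is a square, with opposite corners $\{000,001\}$ and $\{100,010\}$. Thus $C_{\mathcal F}/2$ is the largest of $0$, $z_{000}+z_{001}-w_{100}-w_{010}$, and the same expression with the two pairs exchanged. Its vanishing is the criterion of \cite{HK} for these two cuts. If $\mathcal F$ contains all cuts, the graph is complete for any $N$, and Eq.~(\ref{main}) reduces to the formula of \cite{HHBE}.

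Consider now the depth, and suppose that $d<N$ and $3(d+1)>2N$. In a partition with three or more parts, the two smallest together hold at most $2N/3<d+1$ qubits and can be merged. So $d$-producibility is $\mathcal F$-separability for the cuts of weight at least $s=N-d$, and
\begin{equation}\label{depth}
D>d\iff z(I)>w(\Gamma I)\ \text{ for some independent } I,
\end{equation}
with $b$ and $b'$ joined when $|b+b'|\ge s$. A single coherence corresponds to a one-element set $I$.

This simplifies further for permutation-invariant states, such as a GHZ state under identical local Pauli channels. Let $B_r$ be the set of blocks of weight at most $r$. \textit{For a permutation-invariant $X$ state with $N\ge5$,}
\begin{equation}\label{sym}
D=N-\min\{r+r':\ r\le r',\ z(B_r)>w(B\setminus B_{r'})\}
\end{equation}
\textit{whenever either side exceeds $2N/3$.} Indeed, averaging over permutations makes an optimal dual solution invariant. By Eq.~(\ref{levels}), the set $I$ in Eq.~(\ref{depth}) may then be taken invariant. The Hamming distances from a string of weight $j\le N/2$ to strings of weight $j'\le N/2$ run from $|j-j'|$ to $j+j'$ in steps of two. As $2s<N$, one of them lies in $[s,N-s]$ exactly when $j+j'\ge s$. An invariant independent set with largest weight $r$ therefore has $2r<s$ and $\Gamma I=B\setminus B_{s-1-r}$. It can be enlarged to $B_r$ without changing $\Gamma I$. Taking $r'=s-1-r$, and noting that the inequality in Eq.~(\ref{sym}) persists when $r'$ grows, proves the claim.

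For a physical illustration, flip each qubit of a GHZ state independently with probability $\epsilon>0$. We claim that
\begin{equation}\label{flip}
|D-(1-2\epsilon)N|<2\quad\text{if}\quad(1-6\epsilon)N\ge6 .
\end{equation}
Here $2z_b=2w_b$ is the probability that the error pattern lies in $b$. Weight $j<N/2$ has probability $f(j)+f(N-j)$, where $f$ is the binomial distribution. The median of $f$ is at most $\lceil\epsilon N\rceil$ \cite{KB}, so $B_r$ has probability above $1/2$ for $r=\lceil\epsilon N\rceil$. The minimum in Eq.~(\ref{sym}) is thus below $2\epsilon N+2$, and that equation applies. Conversely, let $a=r+r'+1\le2\epsilon(N+1)-1$, which is less than $N/2$. For $j\le r$,
\begin{equation}
\frac{f(a-j)}{f(j)}=\prod_{i=j+1}^{a-j}\frac{(N+1-i)\,\epsilon}{i\,(1-\epsilon)}\ge1 .
\end{equation}
This follows from Jensen's inequality, since $\ln[(N+1-i)/i]$ is convex and decreasing in this range and the mean of $i$ is at most $\epsilon(N+1)$. Also $f(N-a+j)\ge f(N-j)$, as $f$ decreases beyond $N/2$. So weight $a-j>r'$ is at least as probable as weight $j$, and the pair $r,r'$ fails the inequality in Eq.~(\ref{sym}). The minimum therefore exceeds $2\epsilon N-2$, proving Eq.~(\ref{flip}).

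We turn to partitions $\pi$ with any number of parts $P_1,\ldots,P_m$. The unions of parts form a subspace $V_\pi\subseteq\mathbb F_2^N$. Each of its cosets carries $m$ effective qubits, through the isometry $J\ket{s_1\cdots s_m}=\ket{x+\sum_js_jP_j}$. We call $\mathcal T(J\ket\phi\bra\phi J^\dagger)$ an elementary state of $\pi$ when $\phi$ is an $m$-qubit product vector. \textit{The $\mathcal P$-separable $X$ states form the convex hull $\mathcal K$ of the elementary states of members of $\mathcal P$.} In one direction, $J\phi$ is a product over $\pi$. In the other, the projector onto a coset is a tensor product over the parts, so it takes a product over $\pi$ to a multiple of some $J\phi$. Discarding the coherences between cosets does not change the image under $\mathcal T$, because $\mathbf 1\in V_\pi$.

Direct multiplication shows that an elementary state satisfies, throughout its coset,
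\begin{equation}\label{elem}
z_b=w_b=\text{const},\qquad c_x\,c_{x+P_1+P_2}=c_{x+P_1}\,c_{x+P_2}.
\end{equation}
We will also use the matrix
\begin{equation}\label{DC}
\sum_{x\in V_\pi}\ket x\bra x+\ket{\mathbf 0}\bra{\mathbf 1}+\ket{\mathbf 1}\bra{\mathbf 0}.
\end{equation}
It is $\pi$-separable \cite{DC}, being the average of the products $\bigotimes_j(\ket{0\cdots0}+e^{i\theta_j}\ket{1\cdots1})$ over phases with zero sum.

Result (II) is that \textit{if $1\le d$ and $3(d+1)\le2N$, two $X$ states can have the same $p_x$ and $|c_x|$ while only one is $d$-producible.} In this range there is an allowed partition $\pi$ with $m\ge3$ parts that has no allowed coarsening. For $N>2d$ any coarsest allowed partition will do. For $N\le2d$ take three parts as equal as possible, so that any two hold at least $\lfloor2N/3\rfloor>d$ qubits. The state with $p_x=c_x=2^{-m}$ on $V_\pi$ is elementary. Now reverse the sign of $c_{\mathbf 0}=c_{\mathbf 1}$, and suppose that the result is a mixture of allowed elementary states. Its non-zero blocks have rank one, so each block of a component is a non-negative multiple of the corresponding block of the mixture. By the first relation in Eq.~(\ref{elem}), the whole coset of a component then lies in $V_\pi$. Its partition is a coarsening of $\pi$, and so equals $\pi$. The four blocks in the second relation are distinct for $m\ge3$, and at $x=\mathbf 0$ the two sides have opposite signs, a contradiction. This carries over to depth the role of phases known for three qubits \cite{Guhne}. The same argument applies to $k$-separability for all $k\ge3$.

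To state result (III), let $t=k$ for $k$-separability and $t=N/d$ for $d$-producibility. The input is an $X$ state with rational entries and a rational accuracy $\xi>0$, of total length $L\ge2^N$ bits. The task is to find $\mathrm{dist}(\rho)=\min_{\sigma\in\mathcal K}\Vert\rho-\sigma\Vert_1$ to within $\xi$. Since $\mathcal T$ contracts the trace norm, this is also the distance to all $\mathcal P$-separable states. Algorithms are deterministic. The exponential time hypothesis (ETH) says that 3-SAT on $n$ variables cannot be solved in time $O(2^{\theta n})$ for some $\theta>0$. Its strong form (SETH) says that for every $\theta<1$ this is so for $R$-SAT with some $R$ \cite{IP}.

\textit{The task can be done in time $t^{N+O(t)}L^{O(1)}$. Conversely, let $k$ or $d$ be a function of $N$, computable in time polynomial in $N$, with $t\to\infty$ and $\log t(N+1)/\log t(N)\to1$. Under ETH, time $t^{o(N)}L^{O(1)}$ is impossible. If also $t=o(N)$, then under SETH time $t^{\theta N}L^{O(1)}$ is impossible for every $\theta<1$.}

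The test is thus polynomial in the size of the matrix when $t$ is bounded. This contrasts with general states, for which separability across one cut is NP-hard \cite{Gurvits}. For $1\ll t\ll N$ the optimal time is $t^{(1+o(1))N}$, and for full separability it is $N^{\Theta(N)}$, up to the factor $L^{O(1)}$.

The algorithm rests on two known results. First, solvability over the reals of $a$ polynomial inequalities of degree at most $a$ in $O(a)$ variables can be decided in time $a^{O(a)}$ times a polynomial in the bit length \cite{Renegar}. Second, let a convex body have known inner and outer balls and an approximate membership oracle. Then a convex Lipschitz function with an approximate evaluation oracle can be minimized over it to accuracy $\xi$. The time and the number of oracle calls are polynomial in the dimension and in the bit lengths of $\xi$, the balls and the Lipschitz constant \cite{GLS}.

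By the minimax theorem and the description of $\mathcal K$,
\begin{align}
\mathrm{dist}(\rho)&=\max_{\Vert W\Vert\le1}\big[\Tr W\rho-h(W)\big],\label{dual}\\
h(W)&=\max_{\sigma\in\mathcal K}\Tr W\sigma=\max_{\pi,x,\phi}\bra\phi J^\dagger WJ\ket\phi ,
\end{align}
where $W$ is Hermitian and of $X$ form. This is the counterpart, for many coherences, of the covering witnesses of \cite{Lyu}. Only the coarsest partitions matter. They have $m=k$ parts in one case. In the other they have $m\le2t+1$ parts, since at most one part has size $\le d/2$. There are thus at most $(3t)^N$ partitions, each with at most $2^N$ cosets. For each coset we maximize a polynomial of degree $m$ over $m$ Bloch spheres. The first quoted result and bisection do this in time $m^{O(m)}$ times a polynomial in the bit length. The second, applied to Eq.~(\ref{dual}), then gives the stated running time.

For the lower bounds we encode a satisfiability problem, packing about $\log_2t$ variables into each of a constant fraction of the qubits. The packing of variables and the use of hitting sets below are adapted from \cite{LMS,Cygan}. By the sparsification lemma \cite{IPZ}, for any $\eta>0$ an $R$-SAT formula can be rewritten, in time $2^{\eta n}n^{O(1)}$, as a disjunction of at most $2^{\eta n}$ such formulas. In each of these, every variable occurs a number of times bounded in terms of $R$ and $\eta$.

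Let $\Phi$ be one of them, with no empty clause and no variable repeated in a clause. Color its variables greedily with a constant number $\chi$ of colors, so that those in any clause have distinct colors. Divide the variables of each color into groups of $\ell$. With dummy variables as padding, we can arrange exactly $g$ groups whenever
\begin{equation}\label{cap}
n\le\ell\,(g-\chi).
\end{equation}
A label is a color together with $\ell$ bits. There are $q=\chi2^\ell$ labels, and an assignment gives each group a label of its own color. Both constructions below use between $q$ and $N$ ``anchors," each carrying a label. We try all multisets of labels on the anchors, of which there are at most $4^N$.

Let $\kappa=\lceil t\rceil$, so that every allowed partition has at least $\kappa$ parts. The first construction covers $\kappa\le2N/3$. Fix $0<\mu\le1/2$, take $g=\lfloor(1-\mu)(N-\kappa)\rfloor$, and take the largest $\ell$ with $q\le\mu\kappa$. Of the $N$ qubits, $\kappa$ are anchors, $g$ stand for the groups, and the rest are idle. Call a set $U$ of qubits bad in any of three cases:

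(a) $U$ is non-empty and has no anchor.

(b) $U$ has exactly one anchor, and contains a group of a different color.

(c) $U$ has at most one anchor of each color, and some clause is false in the following sense. Each of its variables belongs to a group in $U$, and $U$ has an anchor of that color whose label makes the literal false.

Let $S$ consist of the sets $U$ for which neither $U$ nor $\bar U$ is bad. It contains $\mathbf 0$ and $\mathbf 1$, because $\kappa>\chi$. We claim that $\Phi$ is satisfiable exactly when, for some labeling, $V_\pi\subseteq S$ for an allowed partition $\pi$.

Suppose that $V_\pi\subseteq S$. By (a) every part has an anchor, and since there are at least $\kappa$ parts, each has exactly one. By (b) every group lies with an anchor of its own color, and the labels define an assignment. If a clause were false, the union of the parts holding its groups would be bad by (c).

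Conversely, given a satisfying assignment, form one part around each anchor, placing every group with an anchor that carries its label. No union of parts is then bad. For $k$-separability, one anchor per label suffices. For $d$-producibility, where now $d\ge2$, each anchor has room for $d-1$ other qubits. The number of anchors needed is at most $g/(d-1)+q\le\kappa$, using $N-\kappa\le\kappa(d-1)$. The same inequality leaves room for the idle qubits. This proves the claim.

Now consider the state
\begin{equation}\label{hard}
\rho_S=\frac1{|S|}\Big(\sum_{x\in S}\ket x\bra x+\ket{\mathbf 0}\bra{\mathbf 1}+\ket{\mathbf 1}\bra{\mathbf 0}\Big).
\end{equation}
If $V_\pi\subseteq S$, it is $\pi$-separable by Eq.~(\ref{DC}). If this holds for no allowed $\pi$, take $W=\ket{\mathbf 0}\bra{\mathbf 1}+\ket{\mathbf 1}\bra{\mathbf 0}-\sum_{x\notin S}\ket x\bra x$. An elementary state with $c_{\mathbf 0}\ne0$ has coset $V_\pi$, which contains a block outside $S$. By Eq.~(\ref{elem}), that block has population at least $2|c_{\mathbf 0}|$. Hence $h(W)\le0$, and Eq.~(\ref{dual}) gives $\mathrm{dist}(\rho_S)\ge2/|S|\ge2^{1-N}$. Computing the distances therefore decides $\Phi$.

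The second construction covers $k>2N/3$, including $d=1$, which is the same as $k=N$. Take $g=\lfloor k/2\rfloor$ groups, $g$ anchors, and the largest $\ell$ with $q\le g$. Give anchor $j$ a unit vector $v_j\in\mathbb R^2$, and give group $i=1,\ldots,g$ the linear form
\begin{equation}
\lambda_i(v)=\tfrac12\big[v^{(2)}-(i/g)\,v^{(1)}\big].
\end{equation}
We say that $j$ holds $i$ if $|\lambda_i(v_j)|<1/(8g)$. No anchor holds two groups, for that would force $|v^{(1)}|<1/2$ and $|v^{(2)}|<3/4$.

A test is a set of pairs $(j,i)$ with distinct anchors $j$, and its value is $\prod\lambda_i(v_j)$. Each group $i$ has a test, consisting of its pairs with all anchors of its color. Each clause also has a test. It consists of the pairs in which $i$ contains a variable of the clause and $j$ is an anchor of the same color whose label makes that literal true. Let $T=g^{O(1)}$ be the number of tests and $Q$ the mean of their squared values. Then $Q=\bra vH\ket v$, where $v=\bigotimes_jv_j$ and $H$ is a rational symmetric matrix with $0\le H\le1$.

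If $\Phi$ is satisfiable, some labeling lets us match groups one-to-one with anchors carrying their labels. Choosing $\lambda_i(v_j)=0$ on the matched pairs gives $Q=0$. Conversely, if $Q<T^{-1}(8g)^{-2g}$, every test contains a pair in which $j$ holds $i$. Every group is then held by an anchor of its color. As there are only $g$ anchors, no group is held twice. The labels thus define an assignment, which the clause tests show to be satisfying. So it is enough to find $\min Q$ to $O(N\log N)$ bits.

The form $\bra v(1-H)\ket{v'}$ is linear in each of the $2g$ vectors $v_j,v'_j$. Since $1-H\ge0$, the Cauchy--Schwarz inequality shows that its maximum is $1-\min Q$. Assign a qubit to each vector, and replace the two components of the vector by that qubit's Pauli operators $X$ and $Y$. If $k$ is odd, append a factor $X$. The result is an anti-diagonal operator $W_0$ on $k$ qubits, a combination of the operators $\hat A_i$ of \cite{VR}. Its largest expectation in a product state is $1-\min Q\ge0$.

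Fix a partition $\pi$ into $k$ parts, let $J$ be the isometry onto $V_\pi$, and put
\begin{equation}
W=JW_0J^\dagger-\Lambda\sum_{x\notin V_\pi}\ket x\bra x ,
\end{equation}
where $\Lambda$ is the least integer not below the sum of the moduli of the entries of $W_0$. Any coset of a $k$-part partition, other than $V_\pi$ itself, contains a block outside $V_\pi$. By Eq.~(\ref{elem}), its elementary states have $\Tr W\sigma\le0$. Therefore $h(W)=1-\min Q$.

An algorithm for the distance provides an approximate membership oracle for $\mathcal K$, since matrices that are not positive can be rejected directly. Moreover, $\mathcal K$ contains a ball of radius $2^{-O(N)}$ about the maximally mixed state. Indeed, any $X$ state with $\min_xp_x\ge\sum_bz_b$ is a diagonal part plus a positive combination of locally rotated copies of Eq.~(\ref{DC}) for the finest partition. The result quoted from \cite{GLS}, used as in \cite{Gurvits}, now yields $h(W)$ to the required accuracy. It needs $2^{O(N)}$ time and oracle calls, on inputs of length $2^{O(N)}$.

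It remains to count. In both constructions $\ell=\log_2t-O(1)$. With $\mu=1/2$, Eq.~(\ref{cap}) admits $n\le\frac17N\log_2t$ variables for large $N$. Given $n$, choose the least $N$ for which this inequality holds. Our assumptions on $t$ give $N\log_2t=(7+o(1))n$ and $N=o(n)$. An algorithm of time $t^{o(N)}L^{O(1)}$ would then solve 3-SAT in time $2^{\eta n+o(n)}$ for every $\eta>0$, contradicting ETH. When $t=o(N)$, the first construction admits $n\le(1-2\mu)N\log_2t$. In the same way, time $t^{\theta N}L^{O(1)}$ would solve $R$-SAT in time $2^{\theta'n+o(n)}$, with $\theta'=\eta+\theta/(1-2\mu)$. For small $\eta$ and $\mu$, this is below 1 and independent of $R$, contradicting SETH. This proves (III).

The lower bounds are conditional, and they concern small $\xi$. They use $\xi=2^{-O(N)}$, an inverse polynomial in the matrix size, in the first construction, and $\xi=2^{-2^{O(N)}}$ or larger in the second. They do not conflict with the recent polynomial-time test of full separability at constant Hilbert--Schmidt accuracy \cite{BM}. We have not determined the cost at constant trace-norm accuracy.

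In summary, we have found the concurrence of every $N$-qubit $X$ state for every family of cuts, as a maximum over the independent sets of a graph on the SU(2) factors of its algebra. The formula gives the entanglement depth above $2N/3$, including that of GHZ states under Pauli noise, and moduli alone can go no further. All remaining levels of depth and $k$-separability are covered by an algorithm that, under the exponential time hypotheses, cannot be substantially improved.

\begin{thebibliography}{99}
\bibitem{SM} A. S. S\o rensen and K. M\o lmer, Phys. Rev. Lett. \textbf{86}, 4431 (2001).
\bibitem{metrology} P. Hyllus \textit{et al.}, Phys. Rev. A \textbf{85}, 022321 (2012); G. T\'oth, \textit{ibid.} \textbf{85}, 022322 (2012).
\bibitem{Lyu} L. Lyu, e-print arXiv:2612.13849.
\bibitem{VR} S. Vinjanampathy and A. R. P. Rau, e-print arXiv:1005.4656.
\bibitem{YE} T. Yu and J. H. Eberly, Quantum Inf. Comput. \textbf{7}, 459 (2007).
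\bibitem{GS} O. G\"uhne and M. Seevinck, New J. Phys. \textbf{12}, 053002 (2010).
\bibitem{HHBE} S. M. Hashemi Rafsanjani, M. Huber, C. J. Broadbent, and J. H. Eberly, Phys. Rev. A \textbf{86}, 062303 (2012).
\bibitem{HHK} K.-C. Ha, K. H. Han, and S.-H. Kye, Quantum Inf. Process. \textbf{18}, 34 (2019).
\bibitem{SU} M. Seevinck and J. Uffink, Phys. Rev. A \textbf{78}, 032101 (2008).
\bibitem{HGY} Y. Hong, T. Gao, and F. Yan, Phys. Lett. A \textbf{401}, 127347 (2021).
\bibitem{HK} K. H. Han and S.-H. Kye, e-print arXiv:1905.07678.
\bibitem{CJX} X. Chen, L. Jiang, and Z. Xu, Int. J. Quantum Inf. \textbf{16}, 1850037 (2018).
\bibitem{Ma} Z.-H. Ma \textit{et al.}, Phys. Rev. A \textbf{83}, 062325 (2011).
\bibitem{Tutte} W. T. Tutte, Proc. Am. Math. Soc. \textbf{4}, 922 (1953).
\bibitem{KB} R. Kaas and J. M. Buhrman, Stat. Neerl. \textbf{34}, 13 (1980).
\bibitem{DC} W. D\"ur and J. I. Cirac, Phys. Rev. A \textbf{61}, 042314 (2000).
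\bibitem{Guhne} O. G\"uhne, e-print arXiv:1009.3782; K. H. Han and S.-H. Kye, e-print arXiv:1610.06645.
\bibitem{IP} R. Impagliazzo and R. Paturi, J. Comput. Syst. Sci. \textbf{62}, 367 (2001).
\bibitem{Gurvits} L. Gurvits, e-print arXiv:quant-ph/0303055.
\bibitem{Renegar} J. Renegar, J. Symb. Comput. \textbf{13}, 255 (1992).
\bibitem{GLS} M. Gr\"otschel, L. Lov\'asz, and A. Schrijver, \textit{Geometric Algorithms and Combinatorial Optimization} (Springer, Berlin, 1988), Sec. 4.3.
\bibitem{LMS} D. Lokshtanov, D. Marx, and S. Saurabh, SIAM J. Comput. \textbf{47}, 675 (2018).
\bibitem{Cygan} M. Cygan \textit{et al.}, J. ACM \textbf{64}, 18 (2017).
\bibitem{IPZ} R. Impagliazzo, R. Paturi, and F. Zane, J. Comput. Syst. Sci. \textbf{63}, 512 (2001); C. Calabro, R. Impagliazzo, and R. Paturi, in \textit{Proc. 21st IEEE Conference on Computational Complexity} (2006), p. 252.
\bibitem{BM} M. Bernasconi and G. Malavolta, e-print arXiv:2610.03637.
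\end{thebibliography}
\end{document}
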